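\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SV}{\mathcal{S}}

\begin{document}

\title[Poissonian sequences]{On explicit Poissonian sequences in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the sequence $n^{1-1/d}(\log n)^A\alpha$ modulo one, where $\alpha\in\R^d$ and $d\geqslant2$, has Poissonian correlations of all orders. In every dimension this yields explicit sequences with the local statistics of independent random points, such as $(\sqrt{n\log n},\sqrt{2n\log n})$ in the plane.
\end{abstract}

\maketitle

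\section{Introduction}\label{intro}

Let $(x_n)_{n\geqslant1}$ be a sequence in $\R^d$, viewed in the torus $\T^d=\R^d/\Z^d$. For $m\geqslant2$ and $g\in C_c((\R^d)^{m-1})$, its $m$-point correlation is
\begin{equation}\label{def-R}
R_m(N,g)=\frac1N\sum_{\substack{1\leqslant n_1,\ldots,n_m\leqslant N\\ \text{distinct}}}\
\sum_{k_2,\ldots,k_m\in\Z^d}
g\Big(\big(N^{1/d}(x_{n_i}-x_{n_1}-k_i)\big)_{i=2}^m\Big).
\end{equation}
This correlation is called \emph{Poissonian} if $R_m(N,g)\to\int g$ as $N\to\infty$ for every $g$. The case $m=2$ is the pair correlation. Independent uniform random points almost surely have Poissonian correlations of all orders. The problem is to find a sequence, given by a formula, with the same property.

For $d=1$ many familiar sequences are expected to be examples (see Rudnick and Sarnak \cite{RS}), but proofs are rare. The sequence $\sqrt n$, with the squares removed, has Poissonian pair correlation \cite{EMV}, although its gaps are not exponentially distributed \cite{EM}. For $\alpha n^\theta$ with $\alpha,\theta>0$, the pair correlation was shown to be Poissonian for $\theta<14/41$ by Lutsko, Sourmelidis and Technau \cite{LST}, for $\theta<43/117$ by Radziwi\l\l\ and Shubin \cite{RaS}, and for $\theta<77/208$ in the recent preprint \cite{lattice}.

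Lutsko and Technau \cite{LT1} obtained the $m$-point correlation of $\alpha n^\theta$ for $\theta<1/(m^2+m-1)$. In \cite{LT2} they solved the problem for $d=1$ by proving that all correlations of $\alpha(\log n)^A$ are Poissonian if $A>1$. Hauke has since constructed further examples from rough numbers (see the account in \cite{Yesha}).

For $d\geqslant2$, Poissonian pair correlation was introduced by Hinrichs et al.\ \cite{HKLSU}, Steinerberger \cite{Steinerberger} and Marklof \cite{Marklof}. It is known for almost all members of various families \cite{HKLSU,BDM1,BDM2} and for random perturbations of Kronecker sequences \cite{SW}, and it fails for the Kronecker sequences themselves \cite{HKLSU}. On spheres, Kim and Marklof \cite{KM} proved it for the directions in Diophantine affine lattices, whose full local statistics are not Poissonian. As far as we know, no explicit sequence in $\T^d$ with $d\geqslant2$ has been shown to have Poissonian correlations of all orders.

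We look for examples of the form $f(n)\alpha$ with $f$ real and $\alpha\in\R^d$. The first $N$ points then lie on a line segment that winds around the torus. This segment crosses a typical ball of radius $N^{-1/d}$ about $K=f(N)N^{-1+1/d}$ times, and each crossing leaves a point in the ball with probability about $1/K$. A Poisson law should result if the crossings are evenly spread and leave their points independently. The first requirement is a Diophantine condition on $\alpha$. The second is a problem about lattice points near curves in $\R^m$, which can be solved for every $m$ when $K$ grows more slowly than any power of $N$. This leads to the following criterion.

\begin{theorem}\label{main}
Let $d\geqslant2$, $A\in\R$, $\alpha\in\R^d\setminus\{0\}$, and
\[
x_n=n^{1-1/d}(\log n)^A\alpha\qquad(n\geqslant2),
\]
with $x_1$ arbitrary. The following statements are equivalent.
\begin{enumerate}
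\item[(a)] The correlations of $(x_n)$ of all orders are Poissonian.
\item[(b)] The pair correlation of $(x_n)$ is Poissonian.
\item[(c)] $|h|^{d-1}(\log|h|)^A\,|h\cdot\alpha|\to\infty$ as $|h|\to\infty$, $h\in\Z^d$.
\end{enumerate}
\end{theorem}

If the coordinates of $\alpha$ form a basis of a real number field of degree $d$, then taking norms gives $|h\cdot\alpha|\gtrsim|h|^{1-d}$ for $h\neq0$. Hence
\[
n^{1-1/d}(\log n)^A\big(1,2^{1/d},\ldots,2^{(d-1)/d}\big)
\]
has Poissonian correlations of all orders for every $A>0$, and the problem is solved in every dimension. The range of $A$ is sharp, because Dirichlet's theorem shows that no $\alpha$ satisfies (c) when $A\leqslant0$. By the Khintchine--Groshev theorem \cite{Sprindzuk}, condition (c) holds for almost all $\alpha$ if $A>1$ and for almost no $\alpha$ if $A\leqslant1$.

The method also applies to pure powers. Here we assume that
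\begin{equation}\label{roth}
|h\cdot\alpha|\gtrsim_\eta|h|^{1-d-\eta}\qquad\text{for all $h\in\Z^d\setminus\{0\}$ and all $\eta>0$}.
\end{equation}
Almost every $\alpha$ has this property. By Schmidt's theorem \cite{Schmidt}, so does every $\alpha$ whose coordinates are algebraic and linearly independent over $\mathbb Q$.

\begin{theorem}\label{power}
Let $d,m\geqslant2$ and let $\alpha\in\R^d$ satisfy \eqref{roth}. If $\theta\neq1$ and
\[
1-\frac1d<\theta<1-\frac1d+\frac1{m^2-1},
\]
then $n^\theta\alpha$ has Poissonian $m$-point correlation. If $0<\theta\leqslant1-1/d$, then $n^\theta\alpha$ does not have Poissonian pair correlation for any $\alpha\in\R^d$.
\end{theorem}

For instance, $(n^{2/3},\sqrt2\,n^{2/3})$ has Poissonian pair correlation. The value $\theta=1$ gives a Kronecker sequence and has to be excluded.

Correlations of all orders determine statistics that the pair correlation does not. We record three of them.

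\begin{corollary}\label{cor}
Let $(x_n)$ be as in Theorem \ref{main} and assume \textup{(c)}. Then the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] If $y$ is uniformly distributed in $\T^d$, the point process $\Xi_N$ formed by the points $N^{1/d}(x_n+k-y)$, $n\leqslant N$, $k\in\Z^d$, converges in distribution to the Poisson process of intensity one in $\R^d$.
\item[(ii)] For every $s>0$, the proportion of the points $x_1,\ldots,x_N\in\T^d$ with no other of these points within distance $sN^{-1/d}$ tends to $\exp(-\operatorname{vol}B(0,s))$.
\item[(iii)] The shortest closed tour through the fractional parts of $x_1,\ldots,x_N$ in $[0,1)^d$ has length $(\beta_d+o(1))N^{1-1/d}$, where $\beta_d$ is the constant of Beardwood, Halton and Hammersley \cite{BHH} for independent uniform points.
\end{enumerate}
\end{corollary}

Uniform distribution is not enough for (iii). Arlotto and Steele \cite{AS} showed that it can fail even for a stationary ergodic sequence with uniform marginals.

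Our treatment of independence builds on the one-dimensional theory. Poisson summation, van der Corput's lemma and determinants of Vandermonde type were combined for this purpose in \cite{LT1,LT2}, and a lattice point formulation for $d=1$ appears in \cite{lattice}. In higher dimensions we apply these tools separately to each family of near returns of the line to itself, and afterwards sum over the returns.

\medskip

{\it Notation:} We write $e(x)=\exp(2\pi ix)$ and $\hat g(\xi)=\int g(x)e(-x\cdot\xi)\,dx$. Norms and balls are Euclidean, and $\mathbb N_0=\{0,1,2,\ldots\}$. Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\leqslant CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $d$, $m$, the sequence, the test functions and a small exponent $\eta$, but not on $N$ or on any summation variable.

We let $\SV(\theta)$ be the class of smooth real functions $f$, defined and nonzero on some half-line $[x_0,\infty)$, for which
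\[
f(Xv)/f(X)\longrightarrow v^\theta\qquad(X\to\infty)
\]
together with all derivatives in $v$, uniformly on compact subsets of $(0,\infty)$. It contains $x^\theta(\log x)^A$ for every $A$.

\medskip

{\it Structure of the paper:} Section \ref{sums} estimates two lattice sums, one over points near a curve and one over the returns of a line. Section \ref{dets} proves the lower bound for determinants which the first estimate needs. Section \ref{proofs} combines these results to prove both theorems, and Section \ref{consequences} deduces the corollary. The facts that we use about the classes $\SV(\theta)$ are collected in the appendix.

\section{Estimates of Lattice Sums}\label{sums}

Fix integers $m\geqslant2$ and $r\geqslant1$, and put $q=m+r-1$. Let $I$ be a compact interval of length $O(1)$. We consider smooth real phases $P$ for which there is a number $M>0$ with
\begin{equation}\label{phase}
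\max_{r\leqslant j\leqslant q}|P^{(j)}(v)|\gtrsim M,\qquad
\max_{r\leqslant j\leqslant q+1}|P^{(j)}(v)|\lesssim M\qquad(v\in I).
\end{equation}
In the next two statements, the constants in the conclusions depend only on $m$, $r$ and the constants in the hypotheses.

\begin{lemma}\label{vdc}
If $P$ satisfies \eqref{phase}, then for every $a\in C^1(I)$
\[
\int_I a(v)e(P(v))\,dv\lesssim M^{-1/q}\|a\|_{C^1(I)}.
\]
\end{lemma}

\begin{proof}
We may assume $M\geqslant1$. By \eqref{phase} and the mean value theorem, $I$ is a union of $O(1)$ intervals on each of which $|P^{(j)}|\gtrsim M$ for one fixed $j\in[r,q]$. If $j\geqslant2$, van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} bounds the integral over such an interval by $O(M^{-1/j}\|a\|_{C^1})$. If $j=1$, then $|P''|\lesssim M$, and one integration by parts gives the same bound.
\end{proof}

We use this lemma to count, with a smooth weight, the lattice points within distance about $1/K$ of a curve dilated by $N$.

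\begin{proposition}[Lattice points near a curve]\label{curve}
Let $N,K\geqslant1$ and $\kappa>0$. Let $\gamma=(\gamma_1,\ldots,\gamma_m):I\to\R^m$ be smooth, with $\gamma_1'\gtrsim1$ and $|\gamma^{(j)}|\lesssim1$ for $1\leqslant j\leqslant3$. Assume that for every $p\in\Z^m\setminus\{0\}$ the phase $P=p\cdot\gamma$ satisfies \eqref{phase} with some $M\gtrsim\kappa|p|$.

Let $B(v,z)$ be a smooth function with compact support in the interior of $I\times\R^{m-1}$. Assume that $|z|\lesssim1$ on its support, and that $B$ and its derivatives of order at most $m+3$ are $O(1)$. Define $G$ on $\R^m$ by
\[
G\Big(\gamma(v)+\frac{(0,z)}{NK}\Big)=B(v,z),
\]
and $G=0$ at all points not of this form. Then
\[
\frac1N\sum_{n\in\Z^m}G\Big(\frac nN\Big)=N^{m-1}\int G
+O\big(K^{1-1/q}(\kappa N)^{-1/q}+N^{-2}\big).
\]
\end{proposition}

\begin{proof}
Write $p=(p_1,p')$ with $p'\in\Z^{m-1}$. Poisson summation and the substitution $y=\gamma(v)+(0,z)/(NK)$ give
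\begin{equation}\label{poisson}
\frac1N\sum_nG\Big(\frac nN\Big)
=K^{1-m}\sum_{p\in\Z^m}\int_Ia\Big(v,\frac{p'}K\Big)e(-Np\cdot\gamma(v))\,dv,
\end{equation}
where $a(v,\xi)=\gamma_1'(v)\int B(v,z)e(-\xi\cdot z)\,dz$. This amplitude satisfies
\[
\partial_v^ja(v,\xi)\lesssim(1+|\xi|)^{-m-1}\qquad(0\leqslant j\leqslant2).
\]
The term $p=0$ equals $N^{m-1}\int G$. For $p\neq0$ we fix a large constant $C_0$ and distinguish two cases.

{\bf Case 1.} $|p_1|>C_0|p'|$. Here $|p\cdot\gamma'|\gtrsim|p_1|$, while $p\cdot\gamma''$ and $p\cdot\gamma'''$ are $O(|p_1|)$. After two integrations by parts, the integral in \eqref{poisson} is
\[
\lesssim(N|p_1|)^{-2}(1+|p'|/K)^{-m-1}.
\]
These bounds sum to $O(K^{m-1}N^{-2})$.

{\bf Case 2.} $|p_1|\leqslant C_0|p'|$. Now $|p|\asymp|p'|$. By Lemma \ref{vdc} the integrals sum to
\[
\lesssim\sum_{p\neq0}(\kappa N|p|)^{-1/q}(1+|p|/K)^{-m-1}\lesssim K^{m-1/q}(\kappa N)^{-1/q}.
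\]
Multiplying the two bounds by $K^{1-m}$ completes the proof.
\end{proof}

The second sum runs over the integer vectors that lie close to a line. Let $\alpha\in\R^d$ be a unit vector, $d\geqslant2$, and let $f\in\SV(\theta)$ be positive, with $\theta>0$. For large real $N$ put
\begin{equation}\label{scales}
\varepsilon=N^{-1/d},\qquad U=f(N),\qquad K=U\varepsilon^{d-1}=\frac{U}{\varepsilon N}.
\end{equation}
For $k\in\Z^d$ let $k^\perp=k-(k\cdot\alpha)\alpha$, and define
\[
b(k)=\frac{k\cdot\alpha}{U}\in\R,\qquad w(k)=\frac{k^\perp}{\varepsilon}\in\alpha^\perp.
\]
If $w(k)$ is bounded, the line $\R\alpha$ returns at time $Ub(k)$ to within $O(\varepsilon)$ of the origin of $\T^d$. These returns are governed by the condition
\begin{equation}\label{dioph}
f(|h|^d)\,|h\cdot\alpha|\longrightarrow\infty\qquad(|h|\to\infty,\ h\in\Z^d).
\end{equation}
Applied to the multiples of a vector, it shows that $h\cdot\alpha\neq0$ for all $h\neq0$.

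\begin{proposition}[Returns of a line]\label{returns}
Assume \eqref{roth} and \eqref{dioph}.
\begin{enumerate}
\item[(i)] As $N\to\infty$ we have $K\to\infty$, and the measures $K^{-1}\sum_{k\in\Z^d}\delta_{(b(k),w(k))}$ converge vaguely to Lebesgue measure on $\R\times\alpha^\perp$.
\item[(ii)] For fixed $C,\eta>0$ and $0<\sigma<1$, and all large $N$,
\[
\sum_{\substack{k\neq0\\ |b(k)|,\,|w(k)|\leqslant C}}|b(k)|^{-\sigma}\lesssim KN^\eta .
\]
In particular, $b(k)\neq0$ for each $k$ in this sum.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The points $(b(k),w(k))$ form a lattice $\Lambda$ of covolume $1/K$, whose dual is
\[
\Lambda^*=\{(U\,h\cdot\alpha,\ \varepsilon h^\perp):h\in\Z^d\}.
\]
Let $\lambda$ be the length of a shortest nonzero vector of $\Lambda^*$. We claim that $\lambda\to\infty$. Otherwise, along a sequence $N\to\infty$, there are vectors $h\neq0$ with $U|h\cdot\alpha|\lesssim1$ and $|h|^d\lesssim N$. Since $U\to\infty$ and $h\cdot\alpha\neq0$, these vectors tend to infinity. By Lemma \ref{regular}, $f$ is eventually increasing, so $f(|h|^d)\lesssim U$. Thus $f(|h|^d)|h\cdot\alpha|$ stays bounded, contrary to \eqref{dioph}.

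Minkowski's theorem now gives $K\gtrsim\lambda^d\to\infty$. For smooth compactly supported $\Psi$, Poisson summation gives
\[
\frac1K\sum_{u\in\Lambda}\Psi(u)-\int\Psi=\sum_{\xi\in\Lambda^*\setminus\{0\}}\hat\Psi(\xi)
\lesssim\sum_{\xi\in\Lambda^*\setminus\{0\}}|\xi|^{-d-1}\lesssim\lambda^{-d-1},
\]
because the points of $\Lambda^*$ are $\lambda$-separated. This proves (i).

(ii) We use Khintchine's transference argument. Let $k\neq0$ and $|w(k)|\leqslant2C$. For large $N$ we have $|k\cdot\alpha|\asymp|k|$. The integer vectors orthogonal to $k$ form a lattice of rank $d-1$ and covolume at most $|k|$. One of them therefore satisfies $0<|h|\lesssim|k|^{1/(d-1)}$. From
\[
0=h\cdot k=(h\cdot\alpha)(k\cdot\alpha)+h\cdot k^\perp
\]
we get $|h\cdot\alpha|\lesssim\varepsilon|h|/|k|$. Together with \eqref{roth} this gives
\[
|k|/\varepsilon\lesssim|h|^{d+\eta}\lesssim|k|^{(d+\eta)/(d-1)}.
\]
Hence $|k|\gtrsim\varepsilon^{-(d-1)/(1+\eta)}\geqslant\varepsilon^{1-d}N^{-\eta}$, that is, $|b(k)|\gtrsim K^{-1}N^{-\eta}$.

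Apply this to differences of vectors with $|w(k)|\leqslant C$. It shows that the numbers $b(k)$ in our sum are separated from each other and from $0$ by $\gtrsim K^{-1}N^{-\eta}$. By (i) there are $O(K)$ of them. The sum is therefore
\[
\lesssim\sum_{1\leqslant j\lesssim K}(KN^\eta/j)^\sigma\lesssim KN^\eta.\qedhere
\]
\end{proof}

\section{Nonvanishing of $m\times m$ determinants}\label{dets}

The curves to which we apply Proposition \ref{curve} have as coordinates $m$ translates of a single function, which is close to a power. The translation parameters may be much closer to each other than the function is to the power. We therefore work with divided differences, which give a determinant that stays away from zero even when the parameters coincide.

The divided difference of a smooth function $\psi$ at nodes $u_1,\ldots,u_l$, not necessarily distinct, is given by the Hermite--Genocchi formula
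\begin{equation}\label{HG}
\psi[u_1,\ldots,u_l]=\int_{\substack{s_1,\ldots,s_l\geqslant0\\ s_1+\cdots+s_l=1}}
\psi^{(l-1)}(s_1u_1+\cdots+s_lu_l)\,ds_2\cdots ds_l,
\end{equation}
with $\psi[u_1]=\psi(u_1)$. Throughout this section $J\subset(0,\infty)$ is a compact interval and $\mu\in\R\setminus\mathbb N_0$. Constants depend only on $J$, $\mu$ and $m$.

\begin{lemma}\label{det}
There is $\delta_0>0$ with the following property. If $\psi$ is smooth and $\|\psi(v)-v^\mu\|_{C^{2m}(J)}\leqslant\delta_0$, then for all $(u_1,\ldots,u_m)\in J^m$
\[
\Big|\det\big(\psi^{(j)}[u_1,\ldots,u_l]\big)_{0\leqslant j\leqslant m-1,\ 1\leqslant l\leqslant m}\Big|\gtrsim1,
\]
and $\psi^{(j)}[u_1,\ldots,u_l]\lesssim1$ for $0\leqslant j\leqslant m$ and $1\leqslant l\leqslant m$.
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{HG}. The same formula shows that the entries are continuous on $J^m$ and change by $O(\delta_0)$ when $\psi$ is replaced by $v^\mu$. By compactness, it suffices to show that the determinant has no zero when $\psi(v)=v^\mu$.

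Suppose that a combination of the rows, with coefficients $a_0,\ldots,a_{m-1}$, vanishes. Consider
\[
\chi(v)=\sum_{j=0}^{m-1}a_j\psi^{(j)}(v)
=v^{\mu-m+1}\sum_{j=0}^{m-1}a_j\,\mu(\mu-1)\cdots(\mu-j+1)\,v^{m-1-j}.
\]
We have $\chi[u_1,\ldots,u_l]=0$ for $1\leqslant l\leqslant m$. So the Hermite interpolation polynomial of $\chi$ at these nodes is zero, and $\chi$ has at least $m$ zeros in $J$, counted with multiplicity. The last sum is a polynomial of degree less than $m$, so it vanishes identically. As $\mu\notin\mathbb N_0$, every $a_j$ is zero.
\end{proof}

\begin{lemma}\label{translates}
Let $\psi$ be as in Lemma \ref{det}. Let $b_1=0,b_2,\ldots,b_m$ be distinct real numbers for which the interval $I=\{v:v+b_i\in J\text{ for all }i\}$ is not empty, and put
\[
\Delta=\min_{1\leqslant i\leqslant m}\ \prod_{s\neq i}|b_i-b_s|.
\]
For every $p\in\R^m\setminus\{0\}$ there is a number $M\gtrsim\Delta|p|$ such that the function $Q(v)=\sum_ip_i\psi(v+b_i)$ satisfies
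\[
\max_{0\leqslant j\leqslant m-1}|Q^{(j)}(v)|\gtrsim M,\qquad
\max_{0\leqslant j\leqslant m}|Q^{(j)}(v)|\lesssim M\qquad(v\in I).
\]
\end{lemma}

\begin{proof}
For $1\leqslant l\leqslant m$ let $\pi_l(X)=\prod_{s<l}(X-b_s)$ and $\omega_l=\sum_ip_i\pi_l(b_i)$. Newton's interpolation formula for $\psi^{(j)}$ gives
\[
Q^{(j)}(v)=\sum_{l=1}^m\omega_l\,\psi^{(j)}[v+b_1,\ldots,v+b_l].
\]
The square matrix in Lemma \ref{det} has a bounded inverse. Both estimates therefore hold with $M=|\omega|$, which does not depend on $v$.

The $b_s$ are bounded, and $\pi_l$ is monic of degree $l-1$. Hence each polynomial $\prod_{s\neq i}(X-b_s)$ is a combination of $\pi_1,\ldots,\pi_m$ with bounded coefficients. Applying the functional $\pi\mapsto\sum_tp_t\pi(b_t)$, we obtain
\[
|p_i|\prod_{s\neq i}|b_i-b_s|\lesssim|\omega|\qquad(1\leqslant i\leqslant m).
\]
Thus $M\gtrsim\Delta|p|$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{power}}\label{proofs}

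The positive parts of both theorems are special cases of the following result.

\begin{theorem}\label{general}
Let $d,m\geqslant2$, $r\geqslant1$ and $\theta>0$. Let $f\in\SV(\theta)$ be positive, and let $\phi$ be its inverse near infinity. Assume that
\[
\phi^{(r)}\in\SV(\mu),\qquad\text{where }\mu=1/\theta-r\notin\mathbb N_0,
\]
that $\alpha\in\R^d$ satisfies \eqref{roth} and \eqref{dioph}, and that
\begin{equation}\label{range}
\theta-1+\frac1d<\frac1{m(m+r-1)-1}.
\end{equation}
If $x_n=f(n)\alpha$ for all large $n$, then $(x_n)$ has Poissonian $m$-point correlation.
\end{theorem}

\begin{proof}
The hypotheses are unchanged if we replace $(f,\alpha)$ by $(|\alpha|f,\alpha/|\alpha|)$, so we assume $|\alpha|=1$. We use the notation \eqref{scales}, put $q=m+r-1$, and define
\[
F(y)=f(Ny)/U,\qquad\Phi(v)=\phi(Uv)/N.
\]
These functions are inverse to each other. By Lemma \ref{regular} they converge with all derivatives, locally uniformly on $(0,\infty)$, to $y^\theta$ and $v^{1/\theta}$.

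It is enough to treat smooth $g\geqslant0$. For $W\in C_c^\infty(0,\infty)$, let $R_m(N,g,W)$ be the sum \eqref{def-R} with the restriction $n_i\leqslant N$ replaced by the weight $\prod_iW(n_i/N)$. In the first two steps we prove that, as $N\to\infty$ through real values,
\begin{equation}\label{weighted}
R_m(N,g,W)\longrightarrow\Big(\int W\Big)^m\int g.
\end{equation}

{\bf Step 1.} We fix the vectors $k_i$ and sum over the $n_i$. Put $k_1=0$, $b_i=b(k_i)$ and $w_i=w(k_i)$. In a nonzero term, even if the $n_i$ are allowed to coincide, we have
\[
(f(n_i)-f(n_j))\alpha-(k_i-k_j)=O(\varepsilon)\qquad(1\leqslant i,j\leqslant m).
\]
For large $N$, therefore, $n_i=n_j$ implies $k_i=k_j$. Conversely, $f'(x)\asymp U/N=K\varepsilon$ for $x\asymp N$. So $k_i=k_j$ implies $n_i-n_j=O(1/K)$, and then $n_i=n_j$ because $K\to\infty$. We may thus require the $k_i$ to be distinct instead of the $n_i$.

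Since $U/\varepsilon=NK$, this gives
\[
R_m(N,g,W)=\sum_{\mathbf k}\frac1N\sum_{n\in\Z^m}G_{\mathbf k}\Big(\frac nN\Big).
\]
Here $\mathbf k=(k_2,\ldots,k_m)$ runs over tuples of distinct nonzero vectors, and
\begin{gather*}
G_{\mathbf k}(y)=g\big((t_i\alpha-w_i)_{i=2}^m\big)\prod_{i=1}^mW(y_i),\\
t_i=NK\big(F(y_i)-F(y_1)-b_i\big).
\end{gather*}
The function $G_{\mathbf k}$ vanishes unless all $|b_i|$ and $|w_i|$ are at most a large constant $C$. We restrict $\mathbf k$ to this range, which leaves $O(K^{m-1})$ tuples by Proposition \ref{returns}(i).

Choose a compact interval $J\subset(0,\infty)$ whose interior contains $y^\theta$ for all $y\in\operatorname{supp}W$. Suppose that $G_{\mathbf k}$ is not identically zero, let $I=\{v:v+b_i\in J\text{ for all }i\}$, and put
\[
\gamma(v)=\big(\Phi(v+b_1),\ldots,\Phi(v+b_m)\big)\qquad(v\in I).
\]
We check the hypotheses of Proposition \ref{curve}. The bounds for the derivatives of $\gamma$ follow from the convergence of $\Phi$.

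If $G_{\mathbf k}(y)\neq0$ and $v=F(y_1)$, then each $v+b_i=F(y_i)+O(1/(NK))$ lies in a fixed compact subset of the interior of $J$. Hence $y=\gamma(v)+(0,z)/(NK)$, with $v$ in a compact subset of the interior of $I$ and $z=(z_2,\ldots,z_m)$ bounded. In these coordinates
\[
t_i=z_i\int_0^1F'\Big(\gamma_i(v)+\frac{sz_i}{NK}\Big)\,ds.
\]
It follows that each derivative of $B(v,z)=G_{\mathbf k}(y)$ is bounded uniformly in $N$ and $\mathbf k$.

The function $\psi(v)=\Phi^{(r)}(v)/\Phi^{(r)}(1)=\phi^{(r)}(Uv)/\phi^{(r)}(U)$ tends to $v^\mu$ in $C^{2m}(J)$. The $b_i$ are distinct, by Proposition \ref{returns}(ii) applied to the differences $k_i-k_j$. Moreover,
\[
(p\cdot\gamma)^{(r)}(v)=\Phi^{(r)}(1)\sum_ip_i\psi(v+b_i).
\]
For large $N$, Lemma \ref{translates} therefore supplies the hypothesis on $p\cdot\gamma$ with $\kappa=\tau\Delta$, where $\Delta=\Delta(\mathbf k)$ is as in that lemma and
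\[
\tau=|\Phi^{(r)}(1)|=U^r|\phi^{(r)}(U)|/N=N^{o(1)}
\]
by Lemma \ref{regular}(i). Proposition \ref{curve} yields
\begin{equation}\label{split}
R_m(N,g,W)=\sum_{\mathbf k}N^{m-1}\int G_{\mathbf k}+O(E),
\end{equation}
where
\[
E=K^{1-1/q}(\tau N)^{-1/q}\sum_{\mathbf k}\Delta(\mathbf k)^{-1/q}+K^{m-1}N^{-2}.
\]

{\bf Step 2.} We sum over $\mathbf k$. For each $i$, the $m-1$ differences $k_s-k_i$ with $s\neq i$ determine $\mathbf k$, because $k_1=0$. Proposition \ref{returns}(ii) with $\sigma=1/q$ gives
\[
\sum_{\mathbf k}\Delta(\mathbf k)^{-1/q}
\leqslant\sum_{i=1}^m\sum_{\mathbf k}\prod_{s\neq i}|b(k_s-k_i)|^{-1/q}
\lesssim(KN^\eta)^{m-1}
\]
for every $\eta>0$. Consequently
\[
E\leqslant N^{o(1)}\big(K^{mq-1}/N\big)^{1/q}+K^{m-1}N^{-2}.
\]
Since $K=N^{\theta-1+1/d+o(1)}$, condition \eqref{range} shows that $E\to0$.

In the main term of \eqref{split} we substitute $y_i=\Phi(v+b_i+t_i/(NK))$, with $t_1=0$. Let $\rho_N=(W\circ\Phi)\Phi'$ on $J$, and $\rho_N=0$ elsewhere. Then
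\[
N^{m-1}\int G_{\mathbf k}=K^{1-m}\iint g\big((t_i\alpha-w_i)_{i=2}^m\big)
\prod_{i=1}^m\rho_N\Big(v+b_i+\frac{t_i}{NK}\Big)\,dv\,dt,
\]
where $dt=dt_2\cdots dt_m$. The functions $\rho_N$ converge uniformly to the continuous function $\rho$ that equals $\theta^{-1}v^{1/\theta-1}W(v^{1/\theta})$ on $J$ and zero elsewhere. The double integral is therefore $\Psi((b_i,w_i)_{i=2}^m)+o(1)$, uniformly in $\mathbf k$, where
\[
\Psi=\int\prod_{i=1}^m\rho(v+b_i)\,dv\ \cdot\int g\big((t_i\alpha-w_i)_{i=2}^m\big)\,dt.
\]
This is a continuous function with compact support on $(\R\times\alpha^\perp)^{m-1}$. We may take $C$ so large that our range for $\mathbf k$ covers its support.

There are $O(K^{m-2})$ tuples in this range with a zero entry or two equal entries. Restoring them changes the sum by $O(1/K)$. Vague convergence passes to product measures, so by Proposition \ref{returns}(i) the main term tends to
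\[
\int\Psi=\Big(\int\rho\Big)^m\int g=\Big(\int W\Big)^m\int g.
\]
This proves \eqref{weighted}. Condition \eqref{range} remains true when $m$ is decreased, so \eqref{weighted} also holds for the orders $2,\ldots,m-1$.

{\bf Step 3.} We remove the weight. Fix $0<\delta<1$, and approximate the indicator function of $(\delta,1]$ from above and below by weights $W\geqslant0$. By \eqref{weighted}, the tuples with all $n_i>\delta N$ contribute $(1-\delta)^m\int g+o(1)$ to $R_m(N,g)$. It remains to show that the other tuples contribute $O(\delta^{1/m})$, with a constant independent of $\delta$.

Let $C_1$ be a large constant depending on $g$. For an interval $H$ and $y\in\T^d$, let $Z_H(y)$ be the number of positive integers $n\in H$ with $\operatorname{dist}(x_n,y)\leqslant C_1\varepsilon$, the distance being taken in $\T^d$.

Let $1\leqslant X\leqslant N$. The number of integer tuples in $(X/2,X]^m$ with
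\[
\operatorname{dist}(x_{n_i},x_{n_1})\leqslant2C_1X^{-1/d}\qquad(1\leqslant i\leqslant m)
\]
is $O(X)$. This is trivial for bounded $X$. For large $X$, we sort the tuples by their number of distinct entries and apply \eqref{weighted} at scale $X$, with nonnegative majorants for $W$ and $g$. Only these tuples occur in the expansion of $Z_{(X/2,X]}(y)^m$, and each occurs for a set of $y$ of measure $O(1/N)$. Hence
\[
\|Z_{(X/2,X]}\|_{L^m(\T^d)}\lesssim(X/N)^{1/m}.
\]
Summing over dyadic intervals, we obtain
\[
\|Z_{[1,\delta N]}\|_{L^m}\lesssim\delta^{1/m},\qquad\|Z_{[1,N]}\|_{L^m}\lesssim1.
\]

For large $N$, a tuple $(n_1,\ldots,n_m)$ contributes to \eqref{def-R} for at most one $\mathbf k$. When it does, the points $y$ within distance $C_1\varepsilon$ of all the $x_{n_i}$ form a set of measure $\gtrsim1/N$. By H\"older's inequality, the tuples with some $n_i\leqslant\delta N$ thus contribute
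\[
\lesssim\int_{\T^d}Z_{[1,\delta N]}\,Z_{[1,N]}^{m-1}\,dy\lesssim\delta^{1/m}.
\]
Letting $N\to\infty$ and then $\delta\to0$ finishes the proof.
\end{proof}

Condition \eqref{dioph} is already needed for the pair correlation.

\begin{proposition}\label{necessary}
Let $f\in\SV(\theta)$ be positive, with $\theta>0$, and let $x_n=f(n)\alpha$ for all large $n$. If $(x_n)$ has Poissonian pair correlation, then \eqref{dioph} holds.
\end{proposition}

\begin{proof}
Put $S_N(h)=N^{-1}\sum_{n\leqslant N}e(h\cdot x_n)$. For complex-valued $g\in C_c^\infty(\R^d)$ and large $N$, Poisson summation gives
\begin{equation}\label{spectral}
\sum_{h\in\Z^d}\hat g(N^{-1/d}h)\,|S_N(h)|^2=g(0)+R_2(N,g)\longrightarrow g(0)+\hat g(0).
\end{equation}

Suppose that $f(|h_j|^d)|h_j\cdot\alpha|\leqslant C$ for a sequence with $|h_j|\to\infty$. Choose $\delta>0$ with $C\delta^\theta<1/6$, and let $N_j=\lfloor\delta|h_j|^d\rfloor$. For large $j$ we have $f(N_j)|h_j\cdot\alpha|\leqslant1/6$. Thus $|h_j\cdot x_n|\leqslant1/6$ for all but $O(1)$ of the $n\leqslant N_j$, and $|S_{N_j}(h_j)|\geqslant1/2-o(1)$. After passing to a subsequence, $N_j^{-1/d}h_j$ tends to a vector $\xi$ of length $\delta^{-1/d}$.

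Take $g_0\in C_c^\infty(\R^d)$ with $\hat g_0\geqslant0$ and $\hat g_0(0)=1$. For $s>0$ let $g(x)=s^{-d}g_0(x/s)e(\xi\cdot x)$, so that $\hat g(y)=\hat g_0(s(y-\xi))\geqslant0$. Keeping only the term $h=h_j$ in \eqref{spectral} with $N=N_j$, we find
\[
\tfrac14\leqslant s^{-d}g_0(0)+\hat g_0(-s\xi).
\]
Since $\xi\neq0$, the right side tends to zero as $s\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(x)=x^\theta(\log x)^A$ with $\theta=1-1/d$. Then (c) is equivalent to \eqref{dioph}. Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{necessary}.

Assume (c). Then \eqref{roth} holds. By Dirichlet's theorem, $|h\cdot\alpha|\lesssim|h|^{1-d}$ for infinitely many $h$, so $A>0$. If $d\geqslant3$ we take $r=1$. Lemma \ref{regular} gives $\phi'\in\SV(\mu)$ with $\mu=1/(d-1)\notin\mathbb N_0$. If $d=2$ we take $r=3$, and Lemma \ref{integer} gives $\phi'''\in\SV(-1)$. The left side of \eqref{range} is zero, so Theorem \ref{general} applies for every $m$. This proves (a).
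\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Let $f(x)=x^\theta$. If $\theta>1-1/d$, then \eqref{roth} implies \eqref{dioph}. If also $\theta\neq1$, then $\mu=1/\theta-1$ lies in $(-1,1)\setminus\{0\}$. The first assertion is now Theorem \ref{general} with $r=1$. If $0<\theta\leqslant1-1/d$, then \eqref{dioph} fails by Dirichlet's theorem, and Proposition \ref{necessary} gives the second assertion.
\end{proof}

{\it Remarks:} 1) For $d\geqslant3$, the proof of Theorem \ref{main} works for every positive $f\in\SV(1-1/d)$, with \eqref{dioph} in place of (c). When $|h\cdot\alpha|\gtrsim|h|^{1-d}$, it is therefore enough that $f(x)/x^{1-1/d}$ tends to infinity, however slowly.

2) Theorem \ref{general} with $r=2$, together with Lemma \ref{integer}, shows that $(n\log n)\alpha$ has Poissonian $m$-point correlation if $d\geqslant m^2+m$ and $\alpha$ satisfies \eqref{roth}.

\section{Proof of Corollary \ref{cor}}\label{consequences}

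Only statement (a) of Theorem \ref{main} is used here. Parts (i) and (ii) follow from the method of moments. Part (iii) uses the classical dissection of a tour into cubes, for which see \cite{BHH,Yukich}.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $B_1,\ldots,B_m$ be bounded Borel sets. For large $N$, the expected number of $m$-tuples of distinct atoms of $\Xi_N$ in $B_1\times\cdots\times B_m$ is $R_m(N,g)$, where
\[
g(z_2,\ldots,z_m)=\int_{B_1}\prod_{i=2}^m1_{B_i}(z+z_i)\,dz.
\]
This function is continuous, has compact support, and has integral $\prod_i\operatorname{vol}B_i$. Also $\mathbb E\,\Xi_N(B_1)=\operatorname{vol}B_1$. Hence the joint factorial moments of the counts in disjoint bounded Borel sets tend to those of independent Poisson variables. So the finite-dimensional distributions converge, and this implies (i) \cite[\S11.1]{DVJ}.

(ii) Choose $n\leqslant N$ uniformly at random, and count the other points within distance $sN^{-1/d}$ of $x_n$. For large $N$, the factorial moment of order $m-1$ of this count is $R_m(N,g)$, where $g$ is the indicator function of $B(0,s)^{m-1}$. Approximating $g$ from both sides, we see that this moment tends to $(\operatorname{vol}B(0,s))^{m-1}$. The count is therefore asymptotically Poisson, which gives (ii).

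(iii) Let $L(Y)$ be the length of a shortest closed tour through a finite set $Y$. Let $X\subset[0,N^{1/d})^d$ consist of the fractional parts of $x_1,\ldots,x_N$, multiplied by $N^{1/d}$. We must show that $L(X)/N\to\beta_d$.

Fix $t\geqslant1$ and take a grid of cubes $D$ of side $t$ in general position. For large $N$, there are $O(Nt^{-d})$ cubes that meet $[0,N^{1/d}]^d$. Joining their tours, from each cube to a neighbouring one, gives
\[
L(X)\leqslant\sum_DL(X\cap D)+O(Nt^{1-d}).
\]

For the reverse inequality, let $T$ be a shortest tour of $X$, and let $D$ contain $n_D\geqslant1$ points of $X$. Unless $T\subset D$, these points lie on at most $n_D$ arcs of $T\cap D$ with endpoints on $\partial D$. Dividing each face of $D$ into about $n_D$ equal cubes shows that the endpoints are the vertices of a closed polygon of length $O(tn_D^{(d-2)/(d-1)})$. The arcs, this polygon, and a second copy of every other edge of the polygon form a connected graph with even degrees. An Euler circuit of this graph shows that
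\[
L(X\cap D)\leqslant\operatorname{length}(T\cap D)+O\big(tn_D^{(d-2)/(d-1)}\big).
\]
This also holds if $T\subset D$. By H\"older's inequality the errors sum to $O(Nt^{-1/(d-1)})$. Averaging both inequalities over translates of the grid, we get
\[
\frac{L(X)}N=\frac1{Nt^d}\int_{\R^d}L\big(X\cap(z+[0,t]^d)\big)\,dz+O(t^{-1/(d-1)}).
\]

If $z+[0,t]^d$ lies inside $(0,N^{1/d})^d$, the integrand equals $L(\Xi_N\cap[0,t]^d)$ evaluated at $y=N^{-1/d}z$. In all cases both quantities are $O(t\,\Xi_N([0,t]^d))$, and this count has bounded second moment. The $z$ whose cubes meet the boundary of $[0,N^{1/d}]^d$ form a set of measure $o(N)$. By the Cauchy--Schwarz inequality they may be neglected, so
\[
L(X)/N=t^{-d}\,\mathbb E\,L(\Xi_N\cap[0,t]^d)+o(1)+O(t^{-1/(d-1)}).
\]

Let $\Pi$ be the Poisson process of intensity one. The tour length in $[0,t]^d$ is continuous at configurations with no point on the boundary, and the second moment bound gives uniform integrability. By (i), the expectation tends to $\mathbb E\,L(\Pi\cap[0,t]^d)$. Finally, $t^{-d}\,\mathbb E\,L(\Pi\cap[0,t]^d)\to\beta_d$ as $t\to\infty$ by \cite{BHH}. This proves (iii).
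\end{proof}

\appendix
\section{Inverses of smoothly varying functions}

The first lemma belongs to the standard theory of smooth variation \cite[\S1.8]{BGT}.

\begin{lemma}\label{regular}
Let $f\in\SV(\theta)$.
\begin{enumerate}
\item[(i)] We have $|f(X)|=X^{\theta+o(1)}$ as $X\to\infty$.
\item[(ii)] If $\theta\neq0$, then $f'\in\SV(\theta-1)$.
\item[(iii)] If $f$ and $\theta$ are positive, then $f$ is eventually increasing and its inverse belongs to $\SV(1/\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_X(v)=f(Xv)/f(X)$. Then $Xf'(X)/f(X)=F_X'(1)\to\theta$, which gives (i) and the monotonicity in (iii). Part (ii) follows from $f'(Xv)/f'(X)=F_X'(v)/F_X'(1)$. If $\phi$ is the inverse of $f$ and $U=f(X)$, then $\phi(Uv)/\phi(U)$ is the inverse of $F_X$. It converges locally uniformly to $v^{1/\theta}$. Its derivatives converge as well, by the formulas for the derivatives of an inverse function.
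\end{proof}

When $1/\theta$ is an integer, the high derivatives of $v^{1/\theta}$ vanish, and those of $\phi$ are determined by the logarithmic factor. This is the situation in Theorem \ref{main} for $d=2$.

\begin{lemma}\label{integer}
Let $c$ be a positive integer and $A\neq0$. If $\phi$ is the inverse of $x^{1/c}(\log x)^A$ near infinity, then $\phi^{(c+1)}\in\SV(-1)$.
\end{lemma}

\begin{proof}
Put $s=\log\phi(u)$. Then $u=e^{s/c}s^A$, so $\phi(u)=u^cs^{-cA}$ and $s\sim c\log u$. The operator
\[
\mathcal D=u\frac d{du}=\frac{cs}{s+cA}\,\frac d{ds}
\]
satisfies $\mathcal Ds^{-cA}\sim-c^2As^{-cA-1}$ and $\mathcal D^is^{-cA}=O(s^{-cA-i})$. Moreover,
\[
u^j\phi^{(j)}(u)=u^c\prod_{i=0}^{j-1}(\mathcal D+c-i)\,s^{-cA}.
\]
For $j=c+1+l$ with $l\geqslant0$, this polynomial in $\mathcal D$ has no constant term, and its linear coefficient is $(-1)^lc!\,l!$. Hence
\[
\phi^{(c+1+l)}(u)\sim-c^2A\,c!\,(c\log u)^{-cA-1}\,(-1)^l\,l!\,u^{-1-l}.
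\]
So the $l$th derivative in $v$ of $\phi^{(c+1)}(Uv)/\phi^{(c+1)}(U)$ tends locally uniformly to $(-1)^ll!\,v^{-1-l}$, as required.
\end{proof}

\end{document}
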